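\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\begin{document}
\title[The asymptotic Plateau problem]{A short proof of the curvature estimate for the asymptotic Plateau problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of S.~Lu's curvature estimate and existence theorem for hypersurfaces of constant $\sigma_{n-1}$ curvature in $\mathbb{H}^{n+1}$ with mean convex asymptotic boundary. An explicit bounded weight in the test function takes the place of the Ren--Wang inequality. No special property of $\sigma_{n-1}$ is used, so the same proof covers all curvature functions in the Guan--Spruck class and the full range of the constant.
\end{abstract}

\maketitle

\section{Introduction}

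Let $\Gamma$ be a closed embedded hypersurface in the ideal boundary of the hyperbolic space $\mathbb{H}^{n+1}$. In the asymptotic Plateau problem one looks for a complete hypersurface $\Sigma\subset\mathbb{H}^{n+1}$, with principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$, such that
\begin{align*}
f(\kappa)=s,\quad \partial\Sigma=\Gamma,
\end{align*}
for a given symmetric function $f$ and a given constant $s$.

The problem goes back to Anderson \cite{A} for minimal varieties. See \cite{GS00} for constant mean curvature, \cite{RS} for constant Gauss curvature, and \cite{GSS,GSX} for locally strictly convex solutions with general $f$. Without convexity, Guan and Spruck \cite{GS10} treated a large class of concave $f$, normalized so that the natural range is $0<s<1$. They proved existence for mean convex $\Gamma$ and $s>s_0\approx 0.37$. The restriction comes only from their maximum principle for the largest curvature, and they expected it to be unnecessary.

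Lu \cite{Lu} removed the restriction for the $\sigma_{n-1}$ curvature, where $\sigma_k$ is the $k$-th elementary symmetric function. His proof rests on a concavity inequality of Ren and Wang \cite{RW}. A simpler inequality of this kind was later found by Lu and Tsai \cite{LT}. Wang \cite{W1,W2,W3} treated $\sigma_k/\sigma_{k-1}$, $\sigma_2$ and $\sigma_{n-2}$, and Hong and Zhang \cite{HZ} obtained estimates for semi-convex solutions. Mei and Yan \cite{MY} then settled all $\sigma_k$ using a concavity inequality of Yan \cite{Y}; see also Wang \cite{W4}. Shi and Sui \cite{SS} solved the problem for the geometric mean of the $p$-fold sums of the curvatures. Each of these arguments depends on the algebra of a particular operator.

\medskip

The purpose of this note is to prove Lu's theorems from the standard structure conditions alone. We work in the half-space $\{(x,x_{n+1}):x\in\mathbb{R}^n,\ x_{n+1}>0\}$, $n\geq 2$, with the metric $x_{n+1}^{-2}\sum_{i=1}^{n+1} dx_i^2$. Let $K\subset\mathbb{R}^n$ be an open symmetric convex cone containing the positive cone, and write $\mathbf{1}=(1,\dots,1)$. As in \cite{GS10}, let $f\in C^\infty(K)\cap C^0(\overline K)$ be symmetric, concave and homogeneous of degree one, with
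\begin{align}\label{structure}
f>0\ \text{ and }\ f_i=\frac{\partial f}{\partial\lambda_i}>0\ \text{ in }K,\qquad f=0\ \text{ on }\partial K,\qquad f(\mathbf{1})=1.
\end{align}
Assume also that, for some $\delta_0>0$ and uniformly for $\lambda$ near $\mathbf{1}$,
\begin{align}\label{growth}
\lim_{R\to\infty}f(\lambda_1,\dots,\lambda_{n-1},\lambda_n+R)\geq 1+\delta_0.
\end{align}
Condition \eqref{growth} is needed only in order to quote \cite{GS10}.

For a domain $\Omega\subset\mathbb{R}^n$ and $\varepsilon\geq 0$, consider the problem
\begin{align}\label{eq}
f(\kappa[u])=s,\quad \kappa[u]\in K,\quad u>0\quad\text{in }\Omega,\qquad u=\varepsilon\quad\text{on }\partial\Omega.
\end{align}
Here $\kappa[u]$ denotes the hyperbolic principal curvatures of the graph $\Sigma$ of $u$ for the upward normal. The case $\varepsilon=0$ is the asymptotic problem with $\Gamma=\partial\Omega$. Our results are as follows.

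\begin{theo}\label{theo-estimate}
Let $f$ be as above, let $s\in(0,1)$, and let $\Omega\subset\mathbb{R}^n$ be a bounded smooth domain whose boundary has nonnegative mean curvature. There is $\varepsilon_0>0$ such that every solution $u\in C^4(\Omega)\cap C^0(\overline\Omega)$ of \eqref{eq} with $0\leq\varepsilon\leq\varepsilon_0$ satisfies
\begin{align*}
\sup_{x\in\Omega}\,\max_i|\kappa_i(x)|\leq C+C\limsup_{x\to\partial\Omega}\,\max_i|\kappa_i(x)|,
\end{align*}
with $C=C(n,\Omega,s)$.
\end{theo}

\begin{theo}\label{theo-exist}
For $f$, $s$ and $\Omega$ as in Theorem \ref{theo-estimate}, problem \eqref{eq} with $\varepsilon=0$ has a unique solution $u\in C^\infty(\Omega)\cap C^0(\overline\Omega)$. Its graph is a complete hypersurface with bounded principal curvatures and asymptotic boundary $\partial\Omega$.
\end{theo}

Theorems 1.1 and 1.2 of \cite{Lu}, on the equation $\sigma_{n-1}(\kappa)=\sigma\in(0,n)$, are the case $\varepsilon=0$ with
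\begin{align*}
f=\Big(\frac{\sigma_{n-1}}{n}\Big)^{\frac1{n-1}},\quad s=\Big(\frac{\sigma}{n}\Big)^{\frac1{n-1}},\quad K=\Gamma_{n-1}=\{\sigma_1>0,\dots,\sigma_{n-1}>0\}.
\end{align*}
For this $f$, concavity and \eqref{structure} are classical \cite{CNS}, and the limit in \eqref{growth} is infinite. The upper limit in Theorem \ref{theo-estimate} is the maximum over $\partial\Sigma$ whenever the curvatures extend continuously to the boundary. Our constant depends on $\Omega$, as does the one stated in \cite{Lu}; the one in \cite{MY} does not. For general $f$ the theorems confirm the expectation of Guan and Spruck, which to our knowledge had remained open.

Our test function is
\begin{align*}
\ln\kappa_{\max}-\ln\Big(\nu^{n+1}-\frac s2\Big)+N\Phi,\qquad \Phi=\frac{\rho+\varepsilon}{u}-Au^{s^2},
\end{align*}
where $\nu$ is the Euclidean unit normal and $\rho$ is a defining function of $\Omega$. The first two terms are of the form used by Guan and Spruck. They leave an error of size $\sum_i f_i$, which is the obstruction for small $s$. The weight $\Phi$ and its gradient are bounded uniformly in $\varepsilon$, and $\Phi$ contributes a positive multiple of $\sum_i f_i$, up to a bounded term. Ordinary concavity then suffices for the third order terms. We need neither an inequality of Ren--Wang type nor a perturbation of the largest eigenvalue.

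The scheme of the computation, with a convex weight and a splitting of the indices into two groups, is that of Sheng, Urbas and Wang \cite{SUW} in Euclidean space. Gaining $\sum_i f_i$ from an auxiliary function is also familiar from Guan's subsolution method \cite{G}, and $\varepsilon/u$ serves as a boundary barrier in \cite[Section 5]{GS10}. What we add is the weight $\Phi$, which keeps its effect all the way to infinity while staying bounded.

\medskip

Section 2 contains the standard formulas, the result we quote from \cite{GS10}, and the construction of $\Phi$. Both theorems are proved in Section 3.

\section{Preliminaries}

Let $\Sigma$ be the graph of a solution of \eqref{eq}, let $\nu$ be its upward Euclidean unit normal, and put
\begin{align*}
\theta=\nu^{n+1}=(1+|Du|^2)^{-1/2}.
\end{align*}
The symbols $D$ and $\cdot$ refer to the Euclidean metric. The hyperbolic and Euclidean principal curvatures are related by
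\begin{align}\label{euclid}
\kappa_i=\theta+u\kappa_i^e.
\end{align}

We compute in a frame $e_1,\dots,e_n$ that is orthonormal for the induced hyperbolic metric, so each $e_i$ has Euclidean length $u$. Subscripts on functions on $\Sigma$ denote covariant derivatives. At the point considered we take the second fundamental form to be $h_{ij}=\kappa_i\delta_{ij}$ with $\kappa_1\geq\dots\geq\kappa_n$. By the Codazzi and Gauss equations, $h_{ijk}$ is symmetric and
\begin{align}\label{comm}
h_{11ii}=h_{ii11}+(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).
\end{align}

Write $F(h)=f(\kappa)$ and $F^{ij}=\partial F/\partial h_{ij}$, and set
\begin{align*}
L\varphi=\sum_{i,j}F^{ij}\varphi_{ij}=\sum_i f_i\varphi_{ii},\quad T=\sum_i f_i,\quad S=\sum_i f_i\kappa_i^2,\quad \tau_i=\frac{u_i}{u}.
\end{align*}
Homogeneity gives $\sum_i f_i\kappa_i=s$. Since $f$ lies below its tangent planes at $\kappa$ and at $\mathbf{1}$, we have $1\leq T$ and $s\leq\frac1n\sum_i\kappa_i$. Thus
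\begin{align}\label{basic}
T\geq 1,\qquad \kappa_1\geq s,\qquad |\kappa_i|\leq (n-1)\kappa_1.
\end{align}

For a symmetric matrix $B$ one has the standard formula (see \cite[Theorem 5.1]{An})
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}F(h+tB)=\sum_{i,j}\frac{\partial^2f}{\partial\lambda_i\partial\lambda_j}B_{ii}B_{jj}+\sum_{i\neq j}\frac{f_i-f_j}{\kappa_i-\kappa_j}B_{ij}^2,
\end{align*}
where a quotient is read as a limit if $\kappa_i=\kappa_j$. As $f$ is concave and symmetric, the first sum and every quotient are nonpositive. Differentiating $F(h)=s$ once and twice therefore gives
\begin{align}\label{diff}
\sum_i f_ih_{iik}=0,\qquad \sum_i f_ih_{ii11}\geq 2\sum_{i:\,\kappa_i<\kappa_1}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{11i}^2.
\end{align}

The following identities are routine (compare \cite{GSX}), and we include their derivation.

\begin{lemm}\label{formulas}
On $\Sigma$ we have
\begin{gather}
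\sum_i\tau_i^2=1-\theta^2,\qquad \theta_i=(\theta-\kappa_i)\tau_i,\qquad (\ln u)_{ii}=\tau_i^2-1+\theta\kappa_i,\label{first}\\
L\theta=2\sum_i f_i\tau_i\theta_i+s(1+\theta^2)-\theta(S+T).\label{Ltheta}
\end{gather}
If $p=p(x)$ is a smooth function independent of $x_{n+1}$, then
\begin{align}\label{Lp}
L\Big(\frac pu\Big)=\frac pu\,(T-s\theta)+s\,Dp\cdot\nu+\frac1u\sum_i f_i\,D^2p(e_i,e_i).
\end{align}
\end{lemm}

\begin{proof}
The vectors $e_1/u,\dots,e_n/u,\nu$ form a Euclidean orthonormal basis with vertical components $\tau_1,\dots,\tau_n,\theta$. This gives the first identity. The second follows from $D_{e_i}\nu=-\kappa_i^ee_i$ and \eqref{euclid}.

For a function $\varphi$ on the half-space, the formula for the Hessian under a conformal change and the Gauss formula give
\begin{align*}
\varphi_{ii}=D^2\varphi(e_i,e_i)+2\tau_i\varphi_i-u\,\partial_{n+1}\varphi+u\,(D\varphi\cdot\nu)\,\kappa_i.
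\end{align*}
The choice $\varphi=\ln x_{n+1}$ gives the third identity in \eqref{first}. For $\varphi=p/x_{n+1}$ the first two terms add up to $D^2p(e_i,e_i)/u$, the third is $p/u$, and the last is $(Dp\cdot\nu-\theta p/u)\kappa_i$. This proves \eqref{Lp}.

Finally, differentiating $\theta_i=\sum_k(\theta\delta_{ik}-h_{ik})(\ln u)_k$ yields
\begin{align*}
\theta_{ii}=2\tau_i\theta_i+(\theta-\kappa_i)(\theta\kappa_i-1)-\sum_kh_{iik}\tau_k.
\end{align*}
Multiply by $f_i$, sum, and use \eqref{diff} to obtain \eqref{Ltheta}.
\end{proof}

Like \cite{Lu} and \cite{MY}, we rely on the solution of the problems with $\varepsilon>0$ by Guan and Spruck \cite[Theorems 1.3 and 5.1]{GS10}. This part of their work holds for every $s\in(0,1)$, but it gives no interior curvature bound that is uniform in $\varepsilon$.

\begin{lemm}[Guan--Spruck]\label{GS}
Let $f$, $s$, $\Omega$ be as in Theorem \ref{theo-estimate}. There are constants $\varepsilon_0\in(0,1)$ and $M$ such that for $0<\varepsilon\leq\varepsilon_0$ problem \eqref{eq} has a solution $u^\varepsilon\in C^\infty(\overline\Omega)$ with
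\begin{align*}
\sqrt{1+|Du^\varepsilon|^2}\leq\frac1s\quad\text{in }\Omega,\qquad u^\varepsilon|D^2u^\varepsilon|\leq M\quad\text{on }\partial\Omega.
\end{align*}
\end{lemm}

The next lemma transfers this gradient bound to solutions with no regularity at the boundary, including those with $\varepsilon=0$, and it gives uniqueness. It is not needed for existence.

\begin{lemm}\label{angle}
Let $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ solve \eqref{eq} with $0\leq\varepsilon\leq\varepsilon_0$. Then $|u-u^\delta|\leq|\varepsilon-\delta|$ for all $\delta\in(0,\varepsilon_0]$. Consequently $\theta\geq s$ on the graph of $u$.
\end{lemm}

\begin{proof}
On the graph of $u^\delta$ we have $\theta\geq s$ and
\begin{align*}
S+T=\sum_if_i(\kappa_i-s)^2+2s^2+(1-s^2)T\geq 1+s^2.
\end{align*}
So \eqref{Ltheta} gives $L\theta-2\sum_if_i\tau_i\theta_i\leq(s-\theta)(1-s\theta)\leq0$. Since $\theta=1$ at an interior extremum of $u^\delta$, the strong maximum principle shows that $\theta>s$ in $\Omega$.

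If the asserted inequality fails, we can name the two solutions $v$ and $w$ so that $v-w$ has a positive interior maximum. At that point $Dv=Dw$ and $D^2v\leq D^2w$. Hence the graphs have the same $\theta>s$, and $\kappa_i^e[v]\leq\kappa_i^e[w]$. With $t=w/v\in(0,1)$, \eqref{euclid} gives $\kappa_i[w]\geq t\kappa_i[v]+(1-t)\theta$. Monotonicity and concavity of $f$ then give $s\geq ts+(1-t)\theta>s$, a contradiction. The gradient bound passes to $u$ as $\delta\to\varepsilon$.
\end{proof}

From here on, $c$ and $C$ denote positive constants depending only on $n$, $\Omega$ and $s$. We come to the main step.

\begin{lemm}\label{weight}
Let $u\in C^2(\Omega)\cap C^0(\overline\Omega)$ solve \eqref{eq} with $0\leq\varepsilon\leq1$, and suppose that $\theta\geq s$. Then there is a function $\Phi\in C^2(\Sigma)$ with
\begin{align*}
|\Phi|+|\nabla\Phi|\leq C,\qquad L\Phi\geq cT-C.
\end{align*}
\end{lemm}

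\begin{proof}
Fix $\rho\in C^\infty(\overline\Omega)$ with $\rho>0$ in $\Omega$, and with $\rho=0$ and $D\rho\neq0$ on $\partial\Omega$. Then $\rho$ is comparable to the distance to $\partial\Omega$. If $p-\rho$ is constant, then \eqref{Lp} and $|D^2p(e_i,e_i)|\leq Cu^2$ give
\begin{align}\label{Lrho}
L\Big(\frac pu\Big)\geq\frac pu\,(T-s\theta)-CuT-C.
\end{align}

We first show that
\begin{align}\label{compare}
c\leq\psi:=\frac{\rho+\varepsilon}{u}\leq C.
\end{align}
Since $|Du|\leq 1/s$, we have $u\leq\varepsilon+C\rho$. This gives the lower bound, and also $u\leq C$. For the upper bound let $p=\rho+\varepsilon-\delta$ with $\delta>0$, so that $p/u<1$ near $\partial\Omega$. If $\sup p/u>1$, the supremum is attained at an interior point. There \eqref{Lrho} and $T\geq1$ give
\begin{align*}
0\geq\Big((1-s)\frac pu-C\Big)T.
\end{align*}
Thus $p/u\leq C$ in either case, and we let $\delta\to0$.

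By \eqref{Lrho} and \eqref{compare},
\begin{align*}
L\psi\geq(c-C_0u)T-C,\qquad C_0=C_0(n,\Omega,s).
\end{align*}
It remains to compensate for $C_0u$. Let $\alpha=s^2$. By \eqref{first} we have $\tau_i^2\leq1-\alpha$, and therefore
\begin{align*}
-L(u^\alpha)=\alpha u^\alpha\Big(\sum_if_i\big(1-(1+\alpha)\tau_i^2\big)-s\theta\Big)\geq\alpha^3u^\alpha T-C.
\end{align*}
As $u\leq C$ and $\alpha<1$, we can fix $A=A(n,\Omega,s)>0$ with $A\alpha^3u^\alpha\geq C_0u$. Then $\Phi=\psi-Au^\alpha$ is bounded and satisfies $L\Phi\geq cT-C$. Its derivatives
\begin{align*}
\Phi_i=D\rho\cdot\frac{e_i}{u}-(\psi+A\alpha u^\alpha)\tau_i
\end{align*}
are bounded as well.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{theo-estimate}]
Take $\varepsilon_0$ from Lemma \ref{GS}. Then $\theta\geq s$ by Lemma \ref{angle}, so Lemma \ref{weight} applies. Put $a=s/2$, so that $a\leq\theta-a\leq1$, and let
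\begin{align*}
Q=\ln\kappa_1-\ln(\theta-a)+N\Phi.
\end{align*}
The constant $N=N(n,\Omega,s)\geq1$ is fixed below, and $c$, $C$ do not depend on it. We have $|Q-\ln\kappa_1|\leq CN$. If $Q$ does not attain its supremum, a maximizing sequence tends to $\partial\Omega$, and the theorem follows from \eqref{basic}. It is therefore enough to bound $\kappa_1$ at an interior maximum point $X_0$ of $Q$.

Extend a principal frame at $X_0$ by parallel transport along the geodesics from $X_0$. Then $h(e_1,e_1)\leq\kappa_1$, with equality at $X_0$. So $X_0$ remains a local maximum point when $\kappa_1$ is replaced by $h(e_1,e_1)$ in $Q$, whatever the multiplicity of $\kappa_1$. Hence at $X_0$,
\begin{align}\label{critical}
\frac{h_{11i}}{\kappa_1}=\frac{\theta_i}{\theta-a}-N\Phi_i
\end{align}
and
\begin{align*}
0\geq\sum_if_i\Big(\frac{h_{11ii}}{\kappa_1}-\frac{h_{11i}^2}{\kappa_1^2}+\frac{\theta_i^2}{(\theta-a)^2}\Big)-\frac{L\theta}{\theta-a}+NL\Phi.
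\end{align*}
By \eqref{comm}, $\sum_if_ih_{11ii}=\sum_if_ih_{ii11}+s(1+\kappa_1^2)-\kappa_1(S+T)$. Therefore
\begin{align}\label{main}
0\geq s\kappa_1+E-\Big(\frac{L\theta}{\theta-a}+S+T\Big)+NL\Phi,
\end{align}
where
\begin{align*}
E=\sum_if_i\Big(\frac{h_{ii11}}{\kappa_1}-\frac{h_{11i}^2}{\kappa_1^2}+\frac{\theta_i^2}{(\theta-a)^2}\Big).
\end{align*}

By \eqref{first}, $|\tau_i|\leq1$ and $|\theta_i|\leq1+|\kappa_i|$. So \eqref{Ltheta} and $T\geq1$ give
\begin{align*}
-L\theta-(\theta-a)(S+T)\geq aS-2\sum_if_i|\kappa_i|-4T\geq\frac a2S-\Big(4+\frac2a\Big)T.
\end{align*}
Dividing by $\theta-a\in[a,1]$, we obtain
\begin{align}\label{angle term}
-\Big(\frac{L\theta}{\theta-a}+S+T\Big)\geq\frac a2S-CT.
\end{align}

To estimate $E$, let $J=\{i:f_i\kappa_1^2>4S\}$. If $i\in J$, then $S\geq f_1\kappa_1^2$ gives $f_1<f_i/4$, and $S\geq f_i\kappa_i^2$ gives $|\kappa_i|<\kappa_1/2$. Hence
\begin{align*}
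2\,\frac{f_i-f_1}{\kappa_1-\kappa_i}\geq\frac{f_i}{\kappa_1}\qquad(i\in J).
\end{align*}
Every summand on the right of \eqref{diff} is nonnegative, so $\sum_if_ih_{ii11}\geq\sum_{i\in J}f_ih_{11i}^2/\kappa_1$. Together with \eqref{critical}, this gives
\begin{align*}
E\geq\sum_{i\notin J}f_i\Big(\frac{\theta_i^2}{(\theta-a)^2}-\frac{h_{11i}^2}{\kappa_1^2}\Big)=\sum_{i\notin J}f_i\Big(\frac{2N\Phi_i\theta_i}{\theta-a}-N^2\Phi_i^2\Big).
\end{align*}
In the last sum $f_i\leq4S/\kappa_1^2$ and $|\Phi_i|\leq C$, while $|\theta_i|\leq C\kappa_1$ and $\kappa_1\geq s$ by \eqref{basic}. Thus
\begin{align}\label{third}
E\geq-\frac{CN^2}{\kappa_1}S.
\end{align}

Inserting \eqref{angle term}, \eqref{third} and $L\Phi\geq cT-C$ into \eqref{main}, we arrive at
\begin{align*}
0\geq(s\kappa_1-CN)+\Big(\frac a2-\frac{CN^2}{\kappa_1}\Big)S+(cN-C)T.
\end{align*}
Fix $N$ so that $cN\geq C$. Then one of the first two brackets is nonpositive, that is,
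\begin{align*}
\kappa_1(X_0)\leq\max\Big\{\frac{CN}{s},\frac{2CN^2}{a}\Big\}.
\end{align*}
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-exist}]
We pass to the limit as in \cite{GS10}. Let $u^\varepsilon$ be the solutions from Lemma \ref{GS}. By that lemma and \eqref{euclid}, their curvatures on $\partial\Omega$ are bounded uniformly in $\varepsilon$. By Theorem \ref{theo-estimate}, the same is true in $\Omega$. Hence $u^\varepsilon|D^2u^\varepsilon|$ is uniformly bounded. Since $f=0$ on $\partial K$, the vectors $\kappa[u^\varepsilon]$ stay in a fixed compact subset of $K$. Moreover, $c(\rho+\varepsilon)\leq u^\varepsilon\leq C(\rho+\varepsilon)$ by \eqref{compare}.

On each compact subset of $\Omega$, the functions $u^\varepsilon$ are thus bounded in $C^2$, and the equation is uniformly elliptic and concave in the Hessian. By the Evans--Krylov and Schauder estimates, a subsequence converges in $C^\infty_{\rm loc}(\Omega)$, as $\varepsilon\to0$, to a function $u$ with $c\rho\leq u\leq C\rho$. This function solves \eqref{eq} with $\varepsilon=0$, and its graph has bounded principal curvatures. The graph has asymptotic boundary $\partial\Omega$. It is closed in $\mathbb{H}^{n+1}$ and hence complete. Uniqueness follows from Lemma \ref{angle}, which shows that every solution is the uniform limit of the $u^\varepsilon$.
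\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982), 477--494.

\bibitem{An} B. Andrews, \emph{Pinching estimates and motion of hypersurfaces by curvature functions}, J. Reine Angew. Math. 608 (2007), 17--33.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. 155 (1985), 261--301.

\bibitem{G} B. Guan, \emph{Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds}, Duke Math. J. 163 (2014), 1491--1524.

\bibitem{GS00} B. Guan and J. Spruck, \emph{Hypersurfaces of constant mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, Amer. J. Math. 122 (2000), 1039--1060.

\bibitem{GS10} B. Guan and J. Spruck, \emph{Hypersurfaces of constant curvature in hyperbolic space II}, J. Eur. Math. Soc. 12 (2010), 797--817. Theorem numbers refer to arXiv:0810.1781.

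\bibitem{GSS} B. Guan, J. Spruck and M. Szapiel, \emph{Hypersurfaces of constant curvature in hyperbolic space I}, J. Geom. Anal. 19 (2009), 772--795.

\bibitem{GSX} B. Guan, J. Spruck and L. Xiao, \emph{Interior curvature estimates and the asymptotic Plateau problem in hyperbolic space}, J. Differential Geom. 96 (2014), 201--222.

\bibitem{HZ} H. Hong and R. Zhang, \emph{Curvature estimates for semi-convex solutions of asymptotic Plateau problem in $\mathbb{H}^{n+1}$}, arXiv:2408.09428.

\bibitem{Lu} S. Lu, \emph{On the asymptotic Plateau problem in hyperbolic space}, Proc. Amer. Math. Soc. 151 (2023); arXiv:2206.00161.

\bibitem{LT} S. Lu and Y.-L. Tsai, \emph{A simple proof of curvature estimates for the $n-1$ Hessian equation}, arXiv:2412.00576.

\bibitem{MY} X. Mei and J. Yan, \emph{The asymptotic Plateau problem for hypersurfaces of constant $H_k$ curvature in hyperbolic space}, arXiv:2609.01104.

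\bibitem{RW} C. Ren and Z. Wang, \emph{On the curvature estimates for Hessian equations}, Amer. J. Math. 141 (2019), 1281--1315.

\bibitem{RS} H. Rosenberg and J. Spruck, \emph{On the existence of convex hypersurfaces of constant Gauss curvature in hyperbolic space}, J. Differential Geom. 40 (1994), 379--409.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, \emph{Interior curvature bounds for a class of curvature equations}, Duke Math. J. 123 (2004), 235--264.

\bibitem{SS} S. Shi and Z. Sui, \emph{The asymptotic Plateau problem for $p$-convex hypersurfaces in hyperbolic space}, arXiv:2609.34751.

\bibitem{W1} B. Wang, \emph{Curvature estimates for hypersurfaces of constant curvature in hyperbolic space}, arXiv:2205.13739.

\bibitem{W2} B. Wang, \emph{Hypersurfaces of constant scalar curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2408.07656.

\bibitem{W3} B. Wang, \emph{Curvature estimates for hypersurfaces of constant curvature in hyperbolic space II}, arXiv:2505.00760.

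\bibitem{W4} B. Wang, \emph{Hypersurfaces of constant higher order mean curvature in hyperbolic space with prescribed asymptotic boundary at infinity}, arXiv:2609.01565.

\bibitem{Y} J. Yan, \emph{Global curvature estimates for $\sigma_k$ curvature equations with $k\geq n/2$}, arXiv:2608.25665.

\end{thebibliography}

\end{document}
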